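\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Landau--de Gennes corrections by completing a square]{Landau--de Gennes corrections to the Oseen--Frank energy\\ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

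\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Fratta, Robbins, Slastikov and Zarnescu on the second-order $\Gamma$-expansion of the Landau--de Gennes energy in a planar domain. The quartic bulk potential is a positive definite quadratic form in the minimal polynomial of the limit manifold. Completing the square gives an exact identity for the renormalised energy, whose constant term is the correction to the Oseen--Frank energy. The expansion and the asymptotics of minimisers follow from this identity and one coercivity lemma. No uniform Lipschitz estimate for minimisers is needed.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal can be modelled by a field of unit vectors, as in the Oseen--Frank theory, or by a field of symmetric traceless matrices, as in the Landau--de Gennes theory. The first model is the limit of the second as the elastic constant vanishes. For planar domains, Di Fratta, Robbins, Slastikov and Zarnescu \cite[Theorem 2.1]{DRSZ} determined the next term in the energy, together with the displacement of minimisers from the uniaxial ground states. The purpose of this paper is to give a simpler proof of their theorem.

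\subsection{The Landau--de Gennes and Oseen--Frank energies}
For symmetric $3\times3$ matrices we write $X:Y=\tr(XY)$ and $|X|^2=X:X$, and we denote by $\cS_0$ the subspace of traceless ones. Given $a^2,b^2,c^2>0$, the Landau--de Gennes energy of $Q\in H^1(\Omega,\cS_0)$ is
\[
\cE_\e[Q]=\int_\Omega \frac12|\nabla Q|^2+\frac1{\e^2}f(Q),\qquad
f(Q)=-\frac{a^2}2|Q|^2-\frac{b^2}3\tr Q^3+\frac{c^2}4|Q|^4-f_*,
\]
where the constant $f_*$ makes $\min f=0$. The zero set of $f$ is the \emph{limit manifold}
\[
\cS_*=\{Q[n]:n\in\Sph^2\},\qquad Q[n]:=s\big(n\otimes n-\tfrac13I\big),
\]
where $s=s_+$ is the positive root of
\begin{equation}\label{eq:s}
2c^2s^2=b^2s+3a^2 .
\end{equation}
On $H^1(\Omega,\cS_*)$ the energy reduces to $\cE_0[Q]=\frac12\int_\Omega|\nabla Q|^2$. For $Q=Q[n]$ this is the one-constant Oseen--Frank energy $s^2\int_\Omega|\nabla n|^2$.

\subsection{State of the art}
Majumdar and Zarnescu \cite{MZ} proved that minimisers of $\cE_\e$ converge to minimisers of $\cE_0$, following the Ginzburg--Landau analysis of Bethuel, Brezis and H\'elein \cite{BBH}. Nguyen and Zarnescu \cite{NZ} found the term of order $\e^2$ in the minimisers by PDE methods. They work in three dimensions and assume that the limit is smooth, with an invertible linearised operator. A formal expansion for finite anchoring strength was given recently by Rajamanickam \cite{Raj}.

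The variational proof in \cite{DRSZ} is the only proof of the $\Gamma$-expansion that we know. It writes $Q$ in a moving frame attached to its principal eigenvector and expands both parts of the energy in that frame. The resulting coefficients are quadratic in the gradient of the eigenvector, so passing to the limit takes more than an $H^1$ bound. To treat minimisers, that proof therefore invokes a $W^{1,\infty}$ estimate which is uniform in $\e$ and valid up to the boundary. This estimate is not proved in \cite{DRSZ}, where the reader is referred to the methods of \cite{BBH,MZ,NZ}, among others.

\subsection{Contributions of present work}
We measure the deviation from $\cS_*$ by the matrix polynomial
\begin{equation}\label{eq:Phi}
\Phi(Q):=\frac1s\Big(Q-\frac{2s}3I\Big)\Big(Q+\frac s3I\Big)=\frac1sQ^2-\frac13Q-\frac{2s}9I .
\end{equation}
The potential $f$ is a positive definite quadratic form in $\Phi(Q)$, and $\Phi$ is itself quadratic. As a result, the energy can be expanded about the limiting harmonic map \emph{with no remainder}, for every admissible $H^1$ field (Lemma~\ref{lem:identity}). This identity replaces the expansion in a moving frame and removes the need for gradient estimates. Eigenvectors appear only when the conclusions are translated into the language of \cite{DRSZ}. The only regularity estimate applied to minimisers is the $L^\infty$ bound for the Poisson equation.

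Several ingredients come from earlier work. The minimal polynomial \eqref{eq:Phi} underlies the PDE estimates of \cite{NZ}. Golovaty and Montero \cite{GM} use a potential proportional to $|\Phi(Q)|^2$, which is the case $\mu=\nu$ of Lemma~\ref{lem:square}. Completing a square about a harmonic map is the method of \cite[Section 4]{DRSZ} in the degenerate case $b^2=0$, where $f$ depends only on $|Q|$; our point is that $\Phi$ makes it work for $b^2>0$. In Lemma~\ref{lem:coercive}, division by a positive component of the director is taken from \cite{INSZ} and \cite[Lemma 3.2]{DRSZ}. Gaining coercivity by adding a large multiple of the squared constraint is a classical device from penalty and multiplier methods \cite{Hes,Pol}.

\subsection{Outline}
Section~\ref{sec:main} contains the setting and the theorem. Its four assertions are proved in turn in Section~\ref{sec:proof}.

\section{Statement of main results}\label{sec:main}

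The setting is that of \cite{DRSZ}. The domain $\Omega\subset\RR^2$ is bounded, simply connected and of class $C^1$. The boundary director $n_b\in C^1(\partial\Omega,\Sph^2)$ satisfies $n_b\cdot e_3=0$ and has nonzero degree as a map into the equator. The admissible class is
\[
\cU:=\{Q\in H^1(\Omega,\cS_0): Q=Q[n_b]\text{ on }\partial\Omega\}.
\]

The theorem is formulated in terms of the known solution of the leading-order problem. By Sandier and Shafrir \cite{SS} (see also \cite{INSZ}, with \cite{BZ} for lifting and \cite{Hel} for smoothness), $\cE_0$ has exactly two minimisers $Q_0^\pm=Q[n_0^\pm]$ in $\cU\cap H^1(\Omega,\cS_*)$. The maps $n_0^\pm\in C^\infty(\Omega,\Sph^2)$ have trace $n_b$, are mirror images in the equatorial plane, and satisfy
\begin{equation}\label{eq:harm}
-\Delta n_0^\pm=|\nabla n_0^\pm|^2n_0^\pm,\qquad \pm\, n_0^\pm\cdot e_3>0\qquad\text{in }\Omega .
\end{equation}
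We write $n_0$ and $Q_0$ for either choice of sign. In \cite[Section 2.1]{DRSZ} the map $n_0$ is taken to lie in $C^1(\bar\Omega)$. Of this standing hypothesis we retain only $n_0\in W^{1,\infty}(\Omega)$, which is equivalent to the boundedness of the coefficient $b_0$ below.

\subsection{The renormalised energy}
For $Q\in\cU$ set
\[
\cG_\e[Q]:=\e^{-2}\big(\cE_\e[Q]-\cE_0[Q_0]\big).
\]
Throughout, $\e$ is small and $C$ denotes constants independent of $\e$.

\begin{definition}[\cite{DRSZ}]
A family $\{Q_\e\}\subset\cU$ is \emph{almost-minimising} if $\cG_\e[Q_\e]\leqslant C$ and $\|Q_\e\|_{W^{1,\infty}}\leqslant C$.
\end{definition}

\subsection{Main result}
If the largest eigenvalue of a tensor is simple, a corresponding unit eigenvector is called \emph{principal}. For $n\in\Sph^2\setminus\{-e_3\}$, the rotation
\[
R_n=I+[e_3\times n]_\times+\frac{[e_3\times n]_\times^2}{1+n\cdot e_3},\qquad [\omega]_\times v:=\omega\times v,
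\]
takes $e_3$ to $n$. We put $R=R_{n_0}$ if $n_0=n_0^+$. If $n_0=n_0^-$ we put $R=R_{-n_0}$, which avoids the singularity at $-e_3$; note that $Q[-n_0]=Q[n_0]$. In both cases $R\in W^{1,\infty}(\Omega,\mathrm{SO}(3))$. Let
\[
F_1=\tfrac1{\sqrt2}(e_1\otimes e_1-e_2\otimes e_2),\quad
F_2=\tfrac1{\sqrt2}(e_1\otimes e_2+e_2\otimes e_1),\quad
F_3=\sqrt{\tfrac32}\big(e_3\otimes e_3-\tfrac13I\big),
\]
and define
\[
E_j:=RF_jR^t,\qquad P[\rho]:=\sum_{j=1}^3\rho_jE_j,\qquad
M:=\nabla n_0\otimes\nabla n_0=\sum_{i=1}^2\partial_in_0\otimes\partial_in_0 .
\]
The limiting functional on $L^2(\Omega,\RR^3)$ is
\[
\cH_0[\rho]:=\int_\Omega\frac12B_0\rho\cdot\rho+b_0\cdot\rho,
\]
where $B_0=\diag(\mu,\mu,\nu)$ with $\mu=b^2s$ and $\nu=\frac13b^2s+2a^2$, and
\[
b_0:=\big(-2s\,M:E_1,\ -2s\,M:E_2,\ \sqrt6\,s|\nabla n_0|^2\big)\in L^\infty(\Omega,\RR^3).
\]

\begin{theorem}[{\cite[Theorem 2.1]{DRSZ}}]\label{thm:main}
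Let $\e\to0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item Every family $\{Q_\e\}\subset\cU$ with $\cG_\e[Q_\e]\leqslant C$ has a subsequence converging strongly in $H^1$ to $Q_0^+$ or to $Q_0^-$.

\item If $\{Q_\e\}$ is almost-minimising, then along a subsequence $Q_\e\to Q_0$ in $H^1$, and there are principal eigenvectors $n_\e\in W^{1,\infty}(\Omega,\Sph^2)$ of $Q_\e$ and $\rho\in L^2(\Omega,\RR^3)$ with
\begin{gather}
\|n_\e-n_0\|_{H^1_0}\leqslant C\e,\label{eq:n}\\
P_\e^\perp:=\e^{-2}\big(Q_\e-Q[n_\e]\big)\rightharpoonup P[\rho]\quad\text{weakly in }L^2.\label{eq:P}
\end{gather}

\item If an almost-minimising family converges to $Q_0$ in $H^1$ and satisfies \eqref{eq:n} and \eqref{eq:P}, then
\[
\liminf_{\e\to0}\cG_\e[Q_\e]\geqslant\cH_0[\rho].
\]
For each $\rho\in L^2(\Omega,\RR^3)$ there is such a family with $\cG_\e[Q_\e]\to\cH_0[\rho]$.

\item The functional $\cH_0$ has the unique minimiser $\rho_0:=-B_0^{-1}b_0$, and
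\begin{equation}\label{eq:h}
h_0:=\cH_0[\rho_0]=-s^2\int_\Omega\frac2\mu|\nabla n_0\otimes\nabla n_0|^2+\Big(\frac3\nu-\frac1\mu\Big)|\nabla n_0|^4 .
\end{equation}
The energies $\cG_\e$ $\Gamma$-converge to the functional $\cG_0$ equal to $h_0$ at $Q_0^\pm$ and to $+\infty$ elsewhere, both in $H^1$ and for the convergence given by \eqref{eq:n} and \eqref{eq:P}.

If $Q_\e^*$ minimises $\cE_\e$ in $\cU$ and $Q_\e^*\to Q_0$ in $H^1$, then $\cG_\e[Q^*_\e]\to h_0$. Moreover, $Q^*_\e$ has a principal eigenvector $n_\e^*\in H^1(\Omega,\Sph^2)$ with trace $n_b$, and
\begin{equation}\label{eq:strong}
\frac{n_\e^*-n_0}{\e}\to0\ \text{ strongly in }H_0^1,\qquad
\frac{Q_\e^*-Q[n_\e^*]}{\e^2}\to P[\rho_0]\ \text{ strongly in }L^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{DRSZ} the last assertion is made for minimisers with principal eigenvectors in $W^{1,\infty}$. That case is included, since two $H^1$ fields of principal eigenvectors differ by a constant sign. We neither assume nor prove that minimisers are uniformly Lipschitz.
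\end{remark}

\section{$\Gamma$-expansion: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of (i): compactness}
This step is standard. Since $\cE_\e[Q_\e]\leqslant\cE_0[Q_0]+C\e^2$, a subsequence converges to some $Q\in\cU$, weakly in $H^1$ and strongly in $L^4$. Then $\int_\Omega f(Q)=\lim\int_\Omega f(Q_\e)=0$, so $Q$ takes values in $\cS_*$, and
\[
\cE_0[Q_0]\leqslant\cE_0[Q]\leqslant\liminf\tfrac12\|\nabla Q_\e\|_{L^2}^2\leqslant\limsup\tfrac12\|\nabla Q_\e\|_{L^2}^2\leqslant\cE_0[Q_0].
\]
Hence $Q\in\{Q_0^+,Q_0^-\}$ and the convergence is strong. \qed

\subsection{Proof of (ii): an exact identity and convergence estimates}

\subsubsection{Completing the square}
For symmetric matrices $X,Y$, not necessarily traceless, put
\[
\ip XY:=\mu\,X:Y+\kappa\tr X\tr Y,\qquad \kappa:=\tfrac38(\nu-\mu)=\tfrac14(3a^2-b^2s).
\]

\begin{lemma}\label{lem:square}
The form $\ip\cdot\cdot$ is an inner product, and $f(Q)=\frac12\ip{\Phi(Q)}{\Phi(Q)}$ for all $Q\in\cS_0$.
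\end{lemma}

\begin{proof}
Positivity follows from $\ip XX=\mu|X-\frac13(\tr X)I|^2+\frac1{12}(b^2s+9a^2)(\tr X)^2$. For $Q\in\cS_0$, the Cayley--Hamilton theorem gives $\tr Q^4=\frac12|Q|^4$. Therefore
\[
|\Phi(Q)|^2=\frac{|Q|^4}{2s^2}-\frac2{3s}\tr Q^3-\frac13|Q|^2+\frac{4s^2}{27},\qquad
\tr\Phi(Q)=\frac{|Q|^2}s-\frac{2s}3,
\]
and so
\[
\tfrac12\ip{\Phi(Q)}{\Phi(Q)}=\frac{\mu+2\kappa}{4s^2}|Q|^4-\frac\mu{3s}\tr Q^3-\frac{\mu+4\kappa}6|Q|^2+\text{const}.
\]
Here $\mu=b^2s$, $\mu+4\kappa=3a^2$ and, by \eqref{eq:s}, $\mu+2\kappa=c^2s^2$. Thus the last expression differs from $f$ by a constant. Both vanish on $\cS_*$.
\end{proof}

We write $\|X\|_*^2:=\int_\Omega\ip XX$, which defines a norm equivalent to that of $L^2$. Let $N:=n_0\otimes n_0$. Since $\Phi$ is quadratic and $\Phi(Q_0)=0$,
\begin{equation}\label{eq:taylor}
\Phi(Q_0+W)=LW+s^{-1}W^2,\qquad LW:=NW+WN-W .
\end{equation}
At each point of $\Omega$, every $H\in\cS_0$ has an orthogonal decomposition
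\begin{equation}\label{eq:split}
H=P[\sigma]+(n_0\otimes v+v\otimes n_0),\qquad \sigma\in\RR^3,\quad v\cdot n_0=0,
\end{equation}
and the tensors $P[\sigma]$ are exactly the elements of $\cS_0$ that commute with $N$. The map $L$ annihilates the second summand, so
\begin{equation}\label{eq:L}
LH=P[\sigma]\,T_0,\qquad T_0:=2N-I,\qquad T_0^2=I .
\end{equation}
The matrices $LE_j=E_jT_0$ are thus orthonormal for the product $X:Y$, and their traces $2E_j:N$ are $0$, $0$ and $\sqrt{8/3}$. Hence
\begin{equation}\label{eq:B}
\ip{LP[\rho]}{LP[\sigma]}=B_0\rho\cdot\sigma .
\end{equation}
Set $X_0:=LP[\rho_0]\in L^\infty$. Since $b_0=-B_0\rho_0$, formula \eqref{eq:B} gives
\begin{equation}\label{eq:H}
\cH_0[\rho]=h_0+\tfrac12\|LP[\rho]-X_0\|_*^2,\qquad h_0=\cH_0[\rho_0]=-\tfrac12\|X_0\|_*^2 .
\end{equation}
Next, \eqref{eq:harm} yields
\begin{equation}\label{eq:lap}
\Delta Q_0=2s\big(M-|\nabla n_0|^2N\big)=-P[b_0].
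\end{equation}
Indeed, the middle expression is traceless and commutes with $N$, because $Mn_0=0$, and its product with $E_j$ is $-b_0\cdot e_j$. For $H$ as in \eqref{eq:split}, it follows that $\Delta Q_0:H=-b_0\cdot\sigma=B_0\rho_0\cdot\sigma$. By \eqref{eq:B}, this reads
\begin{equation}\label{eq:mult}
\Delta Q_0:H=\ip{X_0}{LH}\qquad\text{for all }H\in\cS_0 .
\end{equation}
In other words, $X_0$ is a Lagrange multiplier for the constraint $\Phi(Q)=0$.

\begin{lemma}\label{lem:identity}
Let $Q\in\cU$, and put $W=Q-Q_0$ and $X=\e^{-2}\Phi(Q)$. Then
\begin{equation}\label{eq:identity}
\cG_\e[Q]=h_0+\frac12\|X-X_0\|_*^2+\frac1{\e^2}\cJ[W],\qquad
\cJ[W]:=\int_\Omega\frac12|\nabla W|^2+\frac1s\ip{X_0}{W^2}.
\end{equation}
\end{lemma}

\begin{proof}
All terms are finite, since $W\in H_0^1\subset L^4$. Integration by parts and Lemma~\ref{lem:square} give
\[
\cE_\e[Q]-\cE_0[Q_0]=\int_\Omega\frac12|\nabla W|^2-\Delta Q_0:W+\frac{\e^2}2\ip XX .
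\]
By \eqref{eq:mult} and \eqref{eq:taylor}, $\Delta Q_0:W=\e^2\ip{X_0}X-s^{-1}\ip{X_0}{W^2}$. Substitute this, divide by $\e^2$, and complete the square using $h_0=-\frac12\|X_0\|_*^2$.
\end{proof}

\subsubsection{Coercivity}

\begin{lemma}\label{lem:coercive}
There is $K>0$ such that every $W\in H_0^1(\Omega,\cS_0)$ with $\|\nabla W\|_{L^2}\leqslant1/K$ satisfies
\[
\cJ[W]+K\|\Phi(Q_0+W)\|_*^2\geqslant K^{-1}\|\nabla W\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: if $U\in H_0^1(\Omega,\cS_0)$ satisfies $LU=0$ and $\cJ[U]\leqslant0$, then $U=0$.}
By \eqref{eq:split} and \eqref{eq:L}, $U=n_0\otimes v+v\otimes n_0$, where $v=Un_0\in H_0^1(\Omega,\RR^3)$ and $v\cdot n_0=0$. Using $n_0\cdot\partial_iv=-v\cdot\partial_in_0$, we find
\[
\tfrac12|\nabla U|^2=|\nabla v|^2+|\nabla n_0|^2|v|^2+2Mv\cdot v .
\]
Also $U^2=|v|^2N+v\otimes v=L(|v|^2N-v\otimes v)$, so \eqref{eq:mult} and \eqref{eq:lap} give
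\[
s^{-1}\ip{X_0}{U^2}=s^{-1}\Delta Q_0:\big(|v|^2N-v\otimes v\big)=-2|\nabla n_0|^2|v|^2-2Mv\cdot v .
\]
Adding these, and writing $\psi:=|n_0\cdot e_3|>0$, we obtain
\[
\cJ[U]=\int_\Omega|\nabla v|^2-|\nabla n_0|^2|v|^2\geqslant\int_\Omega\psi^2|\nabla(v/\psi)|^2 .
\]
To justify the inequality, first take $v\in C_c^\infty(\Omega,\RR^3)$. Integrating $|\nabla v|^2=\psi^2|\nabla(v/\psi)|^2+\nabla\psi\cdot\nabla(|v|^2/\psi)$ and using $-\Delta\psi=|\nabla n_0|^2\psi$ gives equality. The case $v\in H_0^1$ follows by density and Fatou's lemma.

Thus $v=\psi\gamma$ for a constant vector $\gamma$, and $\gamma\cdot n_0\equiv0$. Since $n_b$ has nonzero degree, it covers the equator, so $\gamma$ is parallel to $e_3$. Since $n_0\cdot e_3\ne0$ in $\Omega$, we get $\gamma=0$.

\smallskip
\emph{Step 2.} Suppose that for each $K=k\in\mathbb N$ the assertion fails at some $W_k$. Then $t_k:=\|\nabla W_k\|_{L^2}\in(0,1/k]$, and by \eqref{eq:taylor} the fields $U_k:=W_k/t_k$ satisfy
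\begin{equation}\label{eq:contra}
\cJ[U_k]+k\,\|LU_k+s^{-1}t_kU_k^2\|_*^2<1/k .
\end{equation}
A subsequence of $U_k$ converges to some $U$, weakly in $H_0^1$ and strongly in $L^4$. Hence
\[
0\geqslant\lim_{k\to\infty}\cJ[U_k]=\frac12+\frac1s\int_\Omega\ip{X_0}{U^2}.
\]
This shows that $U\neq0$ and, as $\|\nabla U\|_{L^2}\leqslant1$, that $\cJ[U]\leqslant0$. Dividing \eqref{eq:contra} by $k$ and passing to the limit gives $LU=0$. This contradicts Step 1.
\end{proof}

\subsubsection{Convergence estimates}
Given a family $\{Q_\e\}\subset\cU$, we write
\[
W_\e:=Q_\e-Q_0,\qquad X_\e:=\e^{-2}\Phi(Q_\e).
\]
Combine Lemmas~\ref{lem:identity} and \ref{lem:coercive} with $\|X_\e\|_*^2\leqslant2\|X_\e-X_0\|_*^2+2\|X_0\|_*^2$. Whenever $Q_\e\to Q_0$ in $H^1$, we obtain, for small $\e$,
\begin{equation}\label{eq:key}
\cG_\e[Q_\e]\geqslant h_0+\frac1{K\e^2}\|\nabla W_\e\|_{L^2}^2+\Big(\frac12-2K\e^2\Big)\|X_\e-X_0\|_*^2-2K\e^2\|X_0\|_*^2 .
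\end{equation}
The next lemma converts information on $W_\e$ and $X_\e$ into information on $n_\e$ and $P_\e^\perp$.

\begin{lemma}\label{lem:eigen}
Let $Q_\e\in\cU$ converge to $Q_0$ in $L^\infty$. For small $\e$, $Q_\e$ has a principal eigenvector $n_\e\in n_0+H_0^1$, which is Lipschitz if $Q_\e$ is. Moreover, $n_\e\to n_0$ in $L^\infty$, and
\[
\|n_\e-n_0\|_{H_0^1}\leqslant C\|\nabla W_\e\|_{L^2},\qquad X_\e=P_\e^\perp T_\e,
\]
where the matrix fields $T_\e$ and $T_\e^{-1}$ both converge to $T_0$ in $L^\infty$.
\end{lemma}

\begin{proof}
For $n\in\Sph^2$ and $|W|<s/3$, the quadratic form of $Q[n]+W$ is positive at $n$ and negative definite on $n^\perp$. So its largest eigenvalue is simple, with an eigenvector not orthogonal to $n$. Write the unit eigenvector with positive component along $n$ as $n+g(n,W)$. The map $g$ is smooth, by the implicit function theorem, and $g(n,0)=0$. Hence $|g|+|D_ng|\leqslant C|W|$ and $|D_Wg|\leqslant C$ for $|W|\leqslant s/4$. Put $n_\e:=n_0+g(n_0,W_\e)$. The chain rule gives
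\[
|\nabla(n_\e-n_0)|\leqslant C\big(|\nabla W_\e|+|W_\e||\nabla n_0|\big),
\]
and the claims about $n_\e$ follow, using Poincar\'e's inequality.

Since $Q_\e$ commutes with $Q[n_\e]$, we can factor
\[
\Phi(Q_\e)=\Phi(Q_\e)-\Phi(Q[n_\e])=\big(Q_\e-Q[n_\e]\big)T_\e,\qquad T_\e:=s^{-1}\big(Q_\e+Q[n_\e]\big)-\tfrac13I .
\]
Finally, $T_\e\to2N-I=T_0=T_0^{-1}$ in $L^\infty$.
\end{proof}

Now let $\{Q_\e\}$ be almost-minimising. By (i) and the Arzel\`a--Ascoli theorem, a subsequence converges to $Q_0$ in $H^1$ and uniformly. By \eqref{eq:key}, $\|\nabla W_\e\|_{L^2}\leqslant C\e$ and $\|X_\e\|_*\leqslant C$. Lemma~\ref{lem:eigen} then gives \eqref{eq:n} and shows that $P_\e^\perp=X_\e T_\e^{-1}$ is bounded in $L^2$. Pass to a weakly convergent subsequence. Each $P_\e^\perp$ commutes with $n_\e\otimes n_\e$, which tends to $N$ uniformly. The weak limit therefore commutes with $N$, and so equals $P[\rho]$ for some $\rho\in L^2(\Omega,\RR^3)$. This proves (ii). \qed

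\subsection{Proof of (iii): lower bound and recovery families}
A family as in (iii) converges to $Q_0$ uniformly, again by Arzel\`a--Ascoli, and $P_\e^\perp$ does not depend on the sign of $n_\e$. Lemma~\ref{lem:eigen} and \eqref{eq:L} thus give $X_\e\rightharpoonup P[\rho]T_0=LP[\rho]$ in $L^2$. By \eqref{eq:key}, weak lower semicontinuity and \eqref{eq:H},
\[
\liminf_{\e\to0}\cG_\e[Q_\e]\geqslant h_0+\tfrac12\|LP[\rho]-X_0\|_*^2=\cH_0[\rho].
\]

Conversely, given $\rho\in L^2(\Omega,\RR^3)$, choose $\rho_\e\in C_c^\infty(\Omega,\RR^3)$ converging to $\rho$ in $L^2$ so slowly that $\e\|\rho_\e\|_{W^{1,\infty}}\to0$. Set $Q_\e:=Q_0+\e^2P[\rho_\e]\in\cU$. Then $\|W_\e\|_{W^{1,\infty}}=o(\e)$, and $n_\e=n_0$ is a principal eigenvector for small $\e$. In particular \eqref{eq:n} and \eqref{eq:P} hold. Furthermore $\cJ[W_\e]=o(\e^2)$, and $X_\e\to LP[\rho]$ in $L^2$ by \eqref{eq:taylor}. Now \eqref{eq:identity} and \eqref{eq:H} give $\cG_\e[Q_\e]\to\cH_0[\rho]$, so the family is also almost-minimising. \qed

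\subsection{Proof of (iv): $\Gamma$-convergence and asymptotics of minimisers}
As $B_0$ is positive definite, $\rho_0$ is the unique minimiser of $\cH_0$, and $h_0=-\frac12\int_\Omega B_0^{-1}b_0\cdot b_0$. By \eqref{eq:lap}, $|b_0|^2=4s^2(|M|^2+|\nabla n_0|^4)$, while $(b_0\cdot e_3)^2=6s^2|\nabla n_0|^4$. Hence
\[
B_0^{-1}b_0\cdot b_0=\frac{s^2}\mu\big(4|M|^2-2|\nabla n_0|^4\big)+\frac{6s^2}\nu|\nabla n_0|^4,
\]
which proves \eqref{eq:h}. By reflection, $h_0$ is the same for $n_0^+$ and $n_0^-$.

Suppose that $Q_\e\in\cU$ converges to $Q$ in $L^2$ and that $\liminf\cG_\e[Q_\e]<+\infty$. Pass to a subsequence realising the lower limit. By (i), $Q\in\{Q_0^+,Q_0^-\}$ and the convergence holds in $H^1$, so \eqref{eq:key} gives $\liminf\cG_\e[Q_\e]\geqslant h_0$. Both convergences named in (iv) imply convergence in $L^2$, so the $\Gamma$-liminf inequality holds for both. The family built in (iii) for $\rho=\rho_0$ converges in both senses and has $\cG_\e[Q_\e]\to h_0$. This proves the $\Gamma$-convergence.

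Finally, let $Q_\e=Q_\e^*$ be minimisers converging to $Q_0$ in $H^1$. Comparison with that recovery family gives $\limsup\cG_\e[Q_\e^*]\leqslant h_0$. Then \eqref{eq:key} forces
\begin{equation}\label{eq:conv}
\cG_\e[Q_\e^*]\to h_0,\qquad \|\nabla W_\e\|_{L^2}=o(\e),\qquad X_\e\to X_0\ \text{ in }L^2 .
\end{equation}
To apply Lemma~\ref{lem:eigen}, it remains to show that $W_\e\to0$ in $L^\infty$. The first variation of \eqref{eq:identity} vanishes at $Q_\e^*$. By \eqref{eq:taylor}, this means that for all $H\in H_0^1(\Omega,\cS_0)$,
\[
\int_\Omega\nabla W_\e:\nabla H+\ip{X_\e-X_0}{LH}+\frac1s\ip{X_\e}{W_\e H+HW_\e}=0 .
\]
Hence $|\Delta W_\e|\leqslant C\big(|X_\e-X_0|+|X_\e||W_\e|\big)$ almost everywhere. In any bounded planar domain, a function $u\in H_0^1$ with $\Delta u\in L^{3/2}$ satisfies $\|u\|_{L^\infty}\leqslant C\|\Delta u\|_{L^{3/2}}$; see \cite[Theorem 8.16]{GT}. Applying this to each entry of $W_\e$, and using H\"older's inequality, the embedding $H_0^1\subset L^6$ and \eqref{eq:conv}, we get
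\[
\|W_\e\|_{L^\infty}\leqslant C\big(\|X_\e-X_0\|_{L^2}+\|X_\e\|_{L^2}\|W_\e\|_{L^6}\big)\to0 .
\]
Lemma~\ref{lem:eigen} now provides $n_\e^*$, and together with \eqref{eq:conv} it gives
\[
\|n_\e^*-n_0\|_{H_0^1}=o(\e),\qquad
\e^{-2}\big(Q_\e^*-Q[n_\e^*]\big)=X_\e T_\e^{-1}\to X_0T_0=P[\rho_0]\ \text{ in }L^2 .
\]
This is \eqref{eq:strong}, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
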